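\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\domdim}{\mathsf{dom.dim}}
\DeclareMathOperator{\op}{\mathsf{op}}
\let\mod\relax
\DeclareMathOperator{\mod}{\mathsf{mod}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
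\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[$n$-Abelian categories with one indecomposable]{Krull--Schmidt $n$-abelian categories with one indecomposable object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive integer $n$, we construct a local ring which is not a division ring and whose finitely generated projective modules form an $n$-abelian category. This category is Krull--Schmidt, has exactly one indecomposable object, and has no nonzero projective or injective objects. In particular, it solves a problem of Gulisz on the higher Auslander correspondence. The construction is universal: over a countable algebraically closed field, the module category of any finite dimensional algebra admits a faithful exact functor, preserving indecomposability, to a Krull--Schmidt abelian category with an indecomposable $n$-cluster tilting object. We also show that a noetherian ring with an $n$-abelian category of finitely generated projective modules is artinian.
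\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Auslander correspondence \cite{Auslander} describes the Artin algebras with finitely many indecomposable modules by two homological conditions on an endomorphism ring. Iyama extended it to $n$-cluster tilting modules in \cite{Iyama}, and Jasso isolated the underlying structure in \cite{Jasso}, under the name of an $n$-abelian category. More recently, Gulisz removed all finiteness hypotheses on the ring. By \cite[Theorem 8.13]{Gulisz}, the $n$-abelian categories with additive generators are the categories $\proj \Lambda$, where $\Lambda$ is a coherent ring of weak dimension at most $n+1$ over which, on both sides, the finitely presented modules of projective dimension at most $1$ are $n$-torsion free.

How much of the classical theory survives in this generality? In \cite[Section 8]{Gulisz}, Gulisz asked for such rings that are neither von Neumann regular nor Artin algebras, and especially for one with dominant dimension zero on both sides, so that $\proj \Lambda$ has neither enough projectives nor enough injectives. He proved that no commutative ring will do. The case closest to representation theory is that of a Krull--Schmidt category with finitely many indecomposable objects. If such a category comes from an Artin algebra, then it has enough projectives and enough injectives, and it has at least two indecomposables unless it is semisimple. For Nakayama algebras, the number of indecomposables even bounds $n$, see \cite{MMZ}.

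In this paper, we show that none of this follows from the axioms. Our main result, Theorem \ref{theorem.main}, gives for every $n \geq 1$ a \textit{local} ring $\Lambda$, which is not a division ring, such that $\proj \Lambda$ is $n$-abelian. The only indecomposable object of this category is neither projective nor injective. For $n=1$, we obtain a Krull--Schmidt abelian category with one indecomposable object and no simple objects. Moreover, these examples are plentiful. If $T$ is a nonzero finite dimensional module over a finite dimensional algebra over a countable algebraically closed field, and $\Ext^{j}(T,T)=0$ for $0<j<n$, then $\Lambda$ can be chosen so that there is a faithful functor $\add T \to \proj \Lambda$ which sends every indecomposable to $\Lambda$, and exact sequences with $n+2$ terms to $n$-exact sequences.

The closest earlier example that we know concerns $n=1$. Over a nearly simple uniserial domain, all indecomposable finitely presented torsion modules are isomorphic, see Puninski \cite[Chapter 14]{Puninski}, so the finitely presented torsion modules form an abelian category with one indecomposable object. Its endomorphism ring, called a Dubrovin--Puninski ring in \cite{BHPST}, is never local, because the sum of a nonsurjective injection and a noninjective surjection of a uniserial module is invertible. Keeping the endomorphism ring local is one of the two difficulties that we face. The other one, for $n \geq 2$, is to produce $n$-kernels and $n$-cokernels without losing the Krull--Schmidt property.

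Our method builds on several known ideas. Isomorphisms between projective modules were adjoined universally by Bergman in \cite{Bergman}, localization at the matrices that become invertible over a residue ring is due to Cohn \cite{Cohn}, and modules over amalgams were described by finite diagrams by Waldhausen in \cite{Waldhausen}. We carry out analogues of these constructions in triangulated categories with t-structures, and we combine them with towers of approximations like those of Iyama and Yoshino \cite{IY}.

The paper is organized as follows.

Section \ref{section.2} fixes the notation and recalls the facts that we need.

In Section \ref{section.3}, we introduce admissible pairs, which consist of a triangulated category and a rigid object, and we show that they are stable under one-point extensions.

Section \ref{section.4} shows that any two indecomposable summands of the rigid object can be made isomorphic. This is Theorem \ref{theorem.identify}.

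In Section \ref{section.5}, we enlarge the rigid object so that a given object acquires a coresolution with $n$ terms. This is Theorem \ref{theorem.resolve}.

In Section \ref{section.6}, we alternate these two operations to prove Theorem \ref{theorem.main}. We then deduce its consequences, and we explain in Proposition \ref{proposition.noetherian} why the examples cannot be noetherian.

\section{Preliminaries}\label{section.2}

\subsection{Conventions}

We fix a positive integer $n$ and a countable algebraically closed field $k$, such as $\overline{\mathbb{Q}}$ or $\overline{\mathbb{F}}_{p}$. Except in Proposition \ref{proposition.noetherian}, categories and functors are $k$-linear. Subcategories are full. A category is \textit{countable} if it has countably many isomorphism classes of objects and its sets of morphisms are countable. We use $\add$, $\proj$ and $\mod$ as in \cite{Gulisz}. A \textit{right $\CC$-approximation} of $Z$ is a morphism $C \to Z$ with $C \in \CC$ through which all morphisms from $\CC$ to $Z$ factor, and \textit{left $\CC$-approximations} are defined dually.

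An object $X$ of an abelian category $\B$ is \textit{$n$-cluster tilting} if every object of $\B$ has an epic right $\add X$-approximation and a monic left $\add X$-approximation, and
\begin{align*}
\add X &= \{ M \mid \Ext^{j}_{\B}(X,M)=0 \text{ for } 0<j<n \} \\
&= \{ M \mid \Ext^{j}_{\B}(M,X)=0 \text{ for } 0<j<n \}.
\end{align*}
In this case, $\add X$ is $n$-abelian, by \cite[Theorem 3.16]{Jasso}. Conversely, every skeletally small $n$-abelian category is an $n$-cluster tilting subcategory of an abelian category, by \cite[Corollary 1.3]{Kvamme} or \cite[Theorem A]{ENI}.

\subsection{Krull--Schmidt categories}\label{subsection.KS}

We call an additive category \textit{split Krull--Schmidt} if each object is a finite direct sum of objects whose endomorphism algebras are local with residue field $k$. We refer to \cite{Krause} for the basic properties of such a category and of its radical. Every morphism in it is the direct sum of an isomorphism and a radical morphism. Define
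\[ \Phi(Y) = \bigoplus_{U} \Hom(U,Y) / \rad(U,Y), \]
where $U$ runs over the isomorphism classes of indecomposable objects. The functor $\Phi$ sends indecomposables to one dimensional vector spaces, and it kills precisely the radical morphisms. Two consequences will be used repeatedly. First, if $\Phi(f)$ is injective (surjective), then $f$ is a split monomorphism (split epimorphism). Second, every subspace of $\Phi(Y)$ has a complement of the form $\Phi(Y')$, with $Y'$ a direct summand of $Y$.

The rings $\End(Y)$ are semiperfect. By a theorem of Nicholson \cite[Section 1]{Nicholson}, for each element $e$ of a semiperfect ring $R$, there is $r \in R$ such that $e + r(e^{2}-e)$ is idempotent. Recall also that $1-fg$ is invertible if and only if $1-gf$ is.

\subsection{Triangulated categories}

A triangulated category is \textit{algebraic} if it is the homotopy category of a pretriangulated dg category. Bounded derived categories are algebraic, and so are the opposites and the Verdier quotients of skeletally small algebraic categories, see \cite{Drinfeld}. For t-structures, we follow \cite{BBD}, and we write $H^{j}$ for their cohomology functors. A triangulated category with a bounded t-structure is idempotent complete, by \cite{LeChen}.

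We write $\mathcal{X} \ast \mathcal{Y}$ for the class of objects $Z$ that fit into a triangle $X \to Z \to Y \to X[1]$ with $X \in \mathcal{X}$ and $Y \in \mathcal{Y}$. For an additive subcategory $\CC$ and an object $T$, we set
\[ \CC^{[a,b]} = \CC[-b] \ast \cdots \ast \CC[-a-1] \ast \CC[-a] \qquad \text{and} \qquad \widehat{T} = \add \{ T[j] \mid j \in \mathbb{Z} \}, \]
where $\CC^{[a,b]} = 0$ if $a>b$. We call $T$ \textit{rigid} if $\Hom(T,T[j])=0$ for $0<j<n$. If $T$ is rigid and $\CC = \add T$, then the triangles defining $\CC[-j] \ast \CC[-i]$ split for $0 \leq i-j \leq n-2$. Hence we can reorder the factors to get
\begin{equation}\label{equation.order}
\CC^{[0,n-1]} \ast \CC^{[0,n-2]} \subseteq \CC^{[0,n-1]}.
\end{equation}

\section{Admissible pairs}\label{section.3}

Our categories will be the hearts of unions of increasing sequences of triangulated categories. In this section, we list the properties that are carried along such a sequence, and we describe the basic way of passing to a larger category.

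Let $\D$ be a countable algebraic triangulated category with a bounded t-structure, and let $T$ be a nonzero object of its heart. We say that $(\D,T)$ is an \textit{admissible pair} if the following axioms hold:
\begin{enumerate}
\item[(P1)] $\D$ is split Krull--Schmidt.
\item[(P2)] $T$ is rigid.
\item[(P3)] For each $m \in \mathbb{Z}$, every object has a right $\add\{T[j] \mid j \geq m\}$-approximation and a left $\add\{T[j] \mid j \leq m\}$-approximation.
\item[(P4)] Each space $\Hom(Z,Z')$ is finite dimensional modulo the morphisms that factor through $\widehat{T}$.
\end{enumerate}
An \textit{extension} $(\D,T) \to (\D',T')$ of admissible pairs is a faithful t-exact triangle functor $\D \to \D'$ that preserves indecomposability and sends $T$ into $\add T'$. We omit this functor from the notation. Both definitions are self-dual.

\begin{lemma}\label{lemma.enlarge}
If $(\D,T)$ is admissible and $Y$ is an object of the heart such that $T \oplus Y$ is rigid, then $(\D, T \oplus Y)$ is admissible.
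\end{lemma}

\begin{proof}
Only (P3) needs an argument. Given $Z$ and $m$, there are finitely many $j \geq m$ with $\Hom(Y[j],Z) \neq 0$, as the t-structure is bounded. For each of them, choose finitely many morphisms that span this space modulo those factoring through $\widehat{T}$. The latter factor through $\add\{T[i] \mid i \geq m\}$, because $\Hom(Y[j],T[i])=0$ for $i<j$. So the chosen morphisms, together with the right approximation for $T$, form the required right approximation. Left approximations are dual.
\end{proof}

Let $(\D,T)$ be admissible, and let $N \in \D$. To a dg model of $\D$, adjoin an object $P$ with endomorphism complex $k$, with no morphisms to the old objects, and such that the morphism complex from an old object $Z$ to $P$ is the one from $Z$ to $N$. The homotopy category $\E = \D[N]$ of the pretriangulated hull is the \textit{one-point extension} of $\D$ by $N$. It is countable and algebraic, and it is generated by its subcategory $\D$ and by $P$. The object $P$ is exceptional, $\Hom(P,\D)=0$, and there is a morphism $N \to P$ such that
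\begin{equation}\label{equation.P}
\Hom(Z,N) \simeq \Hom(Z,P) \quad \text{for all } Z \in \D.
\end{equation}
Its cone $I$ satisfies $\Hom(\D,I)=0$.

For $Z \in \E$, let $V(Z)$ be the finite dimensional graded vector space with components $V^{j}(Z) = \Hom(P,Z[j])$. For a finite dimensional graded vector space $W$, write $W \otimes P = \bigoplus_{j} W^{j} \otimes P[-j]$, and similarly for other objects. There are functorial triangles
\[ V(Z) \otimes P \xrightarrow{\ \varepsilon\ } Z \longrightarrow Z^{\flat} \longrightarrow \qquad \text{and} \qquad Z^{\sharp} \xrightarrow{\ \iota\ } Z \longrightarrow V(Z) \otimes I \longrightarrow \]
in which $(-)^{\flat}$ and $(-)^{\sharp}$ are the left and right adjoints of the inclusion $\D \to \E$. Note that $P^{\sharp} = N$. Morphisms $W \otimes P \to Z$ and $Z \to W \otimes I$ correspond bijectively to graded maps $W \to V(Z)$ and $V(Z) \to W$, respectively. Hence a morphism $f : Z \to Z'$ with $V(f)=0$ factors as $Z \to Z^{\flat} \to (Z')^{\sharp} \to Z'$.

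These functors form a recollement. By \cite[Th\'eor\`eme 1.4.10]{BBD}, there is a bounded t-structure on $\E$ given by
\begin{align*}
\E^{\leq 0} &= \{ Z \mid Z^{\flat} \in \D^{\leq 0} \text{ and } V^{j}(Z)=0 \text{ for } j>0 \}, \\
\E^{\geq 0} &= \{ Z \mid Z^{\sharp} \in \D^{\geq 0} \text{ and } V^{j}(Z)=0 \text{ for } j<0 \}.
\end{align*}
Observe that $I \in \E^{\geq 0}$, and that $P$ lies in the heart whenever $N \in \D^{\geq 0}$, even if $N$ has cohomology in positive degrees.

\begin{proposition}\label{proposition.onepoint}
The pair $(\E,T)$ is admissible, and $(\D,T) \to (\E,T)$ is an extension.
\end{proposition}

\begin{proof}
The inclusion is fully faithful and t-exact, so (P2) holds. A right approximation of $Z^{\sharp}$ and a left approximation of $Z^{\flat}$ give (P3) for $Z$. The morphisms $Z \to Z'$ killed by $V$ form a subspace of finite codimension, and they are induced by morphisms $Z^{\flat} \to (Z')^{\sharp}$. This gives (P4).

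It remains to prove (P1). The sum of $\dim V(Z)$ and the number of indecomposable summands of $Z^{\sharp}$ is additive in $Z$, and it is positive for $Z \neq 0$. Thus, every object is a finite direct sum of indecomposables. Let $Z$ be indecomposable and not in $\D$. Since idempotents split in $\E$, the ring $\End(Z)$ has no nontrivial idempotents. Let $J$ be the ideal of endomorphisms killed by $V$. Its elements are the composites $\iota b$ with $b : Z \to Z^{\sharp}$. As $Z$ has no nonzero summand in $\D$, the morphism $b \iota$ is radical, so $1 - \iota b$ is invertible. Therefore, $J \subseteq \rad \End(Z)$.

We claim that idempotents lift modulo $J$. Suppose that $x^{2}-x = \iota b$, and let $e = x^{\sharp}$. Then $x \iota = \iota e$ and $e^{2}-e = b \iota$. Choose $r \in \End(Z^{\sharp})$ such that $e' = e + r b \iota$ is idempotent, and put $y = x + \iota r b$. We have $y \iota = \iota e'$, so that $(y^{2}-y)\iota = 0$. Since $y^{2}-y \in J$, we get $(y^{2}-y)^{2}=0$. Hence $3y^{2}-2y^{3}$ is an idempotent congruent to $x$ modulo $J$, as claimed.

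Consequently, the finite dimensional algebra $\End(Z)/J$ has no nontrivial idempotents. It is thus local with residue field $k$, and so is $\End(Z)$.
\end{proof}

\section{Identifying two objects}\label{section.4}

The goal of this section is the following result.

\begin{theorem}\label{theorem.identify}
Let $(\D,T)$ be an admissible pair, and let $A_{1}$ and $A_{2}$ be indecomposable objects of $\add T$. There is an extension $(\D,T) \to (\Q,T)$ such that $A_{1} \simeq A_{2}$ in $\Q$.
\end{theorem}

The idea is to form the one-point extension by $A_{1} \oplus A_{2}$, and then to invert the morphisms $A_{1} \to P$ and $A_{2} \to P$. This creates new endomorphisms, and many more morphisms have to be inverted if the endomorphism rings are to remain local.\footnote{For instance, identifying the two indecomposable projectives over the quiver $\bullet \to \bullet$ produces the ring $k[t]$, whereas we want $k[t]_{(t)}$.} We do everything with one Verdier quotient.

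Throughout the section, $\HH$ is the heart of $\D$, and $\Phi$ is the functor on $\HH$ from Subsection \ref{subsection.KS}. We set $N = A_{1} \oplus A_{2}$ and $\E = \D[N]$. We fix a line $K$ in the plane $\Phi(N)$ which is different from $\Phi(A_{1})$ and $\Phi(A_{2})$, and we let $L = \Phi(N)/K$.

\subsection{Negligible objects}

A \textit{triple} $(Y,W,\alpha)$ consists of an object $Y \in \HH$, a finite dimensional vector space $W$ and a morphism $\alpha : W \otimes N \to Y$. Triples form an abelian category, in which kernels and cokernels are computed on $Y$ and $W$. To a triple we attach the two-term complex
\[ W \otimes K \longrightarrow \Phi(Y), \]
obtained by restricting $\Phi(\alpha)$. The triple is \textit{good} if this map is bijective. In that case, $\alpha$ is a split epimorphism. In particular, a morphism from a good triple is zero as soon as it is zero on $W$.

\begin{lemma}\label{lemma.good}
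A short exact sequence of triples whose last term is good induces a short exact sequence of the attached complexes. Good triples are closed under extensions, kernels and cokernels.
\end{lemma}

\begin{proof}
If $(Y,W,\alpha) \to (Y'',W'',\alpha'')$ is an epimorphism onto a good triple, then the composite $W \otimes N \to Y \to Y''$ is a split epimorphism, and hence so is $Y \to Y''$. This proves the first assertion, and closure under extensions follows.

Let $(f,g) : (Y,W,\alpha) \to (Y',W',\alpha')$ be a morphism of good triples, so that $\Phi(f)$ is identified with $g \otimes K$. Write $f$ as the direct sum of an isomorphism and a radical morphism $\rho : Y_{0} \to Y_{0}'$, and let $W_{0}$ be the kernel of $g$. Then $\alpha$ restricts to a morphism $\alpha_{0} : W_{0} \otimes N \to Y_{0}$ with $\rho \alpha_{0}=0$. As $\Phi(Y_{0})$ is the kernel of $\Phi(f)$, the triple $(Y_{0},W_{0},\alpha_{0})$ is good. Thus, $\alpha_{0}$ is an epimorphism and $\rho = 0$. So $Y_{0}$ and $Y_{0}'$ are the kernel and the cokernel of $f$, and both are preserved by $\Phi$. Hence the kernel and the cokernel of $(f,g)$ are good.
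\end{proof}

Each $Z \in \E$ gives a triple $\Gamma(Z) = (H^{0}(Z^{\sharp}), V^{0}(Z), H^{0}(\varepsilon^{\sharp}))$, and $\Gamma$ is a cohomological functor. Since $N \in \HH$, the triangle $V(Z) \otimes N \to Z^{\sharp} \to Z^{\flat}$ shows that $Z \in \E^{\leq 0}$ if and only if $\Gamma(Z[j])=0$ for $j>0$. Likewise, $Z \in \E^{\geq 0}$ if and only if $\Gamma(Z[j])=0$ for $j<0$.

We call $S \in \E$ \textit{negligible} if $\Gamma(S[j])$ is good for every $j$. By Lemma \ref{lemma.good}, the negligible objects form a thick subcategory of $\E$, and we define $\Q$ to be the Verdier quotient by it. The category $\Q$ is countable and algebraic.

\begin{lemma}\label{lemma.negligible}
The following hold:
\begin{enumerate}
\item[(a)] If $S$ is negligible, then $S^{\sharp} \in \widehat{N}$, the morphism $\iota : S^{\sharp} \to S$ factors through $\varepsilon$, and there is a triangle $N_{S} \xrightarrow{\sigma} V(S) \otimes P \xrightarrow{\varepsilon} S \to N_{S}[1]$ with $N_{S} \in \widehat{N}$.
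\item[(b)] A morphism $\sigma : N' \to W \otimes P$ with $N' \in \widehat{N}$ has a negligible cone if and only if the maps $\Phi(H^{j}N') \to W^{j} \otimes L$ induced by $\sigma^{\sharp}$ are all bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $H^{j}(\varepsilon^{\sharp}) : V^{j}(S) \otimes N \to H^{j}(S^{\sharp})$ is a split epimorphism. So $\varepsilon^{\sharp}$ restricts, on a suitable direct summand of $V(S) \otimes N$, to an isomorphism on cohomology, and hence to an isomorphism. Thus, $\varepsilon^{\sharp}$ is a split epimorphism. The fiber $N_{S}$ of $\varepsilon$ lies in $\D$, so it is also the fiber of $\varepsilon^{\sharp}$. All the claims follow.

(b) Let $S$ be the cone. Under either condition, the sequences
\[ 0 \longrightarrow H^{j}N' \longrightarrow W^{j} \otimes N \longrightarrow H^{j}(S^{\sharp}) \longrightarrow 0 \]
are split exact. Given this, both conditions say that $\Phi(H^{j}N')$ is a complement of $W^{j} \otimes K$ in $W^{j} \otimes \Phi(N)$ for all $j$.
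\end{proof}

By item (b) and the choice of $K$, we have $A_{1} \simeq P \simeq A_{2}$ in $\Q$.

\subsection{Reduced objects}

In order to compute in $\Q$, we choose representatives for which $V$ is small. We call $Z \in \E$ \textit{reduced} if $V$ kills all morphisms $S \to Z$ and $Z \to S$ with $S$ negligible. The objects of $\D$ are reduced, and reduced objects are closed under shifts and direct summands.

\begin{lemma}\label{lemma.reduce}
If $Z \in \E$ is not reduced, then it is isomorphic in $\Q$ to an object $Z'$ with $\dim V(Z') < \dim V(Z)$. Hence every object of $\Q$ is isomorphic to a reduced one.
\end{lemma}

\begin{proof}
Suppose that $f : S \to Z$ has $V(f) \neq 0$, with $S$ negligible, and let $W$ be the image of $V(f)$. Then $f \varepsilon$ factors as $V(S) \otimes P \to W \otimes P \to Z$, and the composite $N_{S} \to W \otimes P \to Z$ is zero. By Lemma \ref{lemma.negligible}, the maps $\Phi(H^{j}N_{S}) \to W^{j} \otimes L$ are surjective. Choose a direct summand $N'$ of $N_{S}$ on which they are bijective. The cone $S'$ of $N' \to W \otimes P$ is negligible, and we obtain a morphism $S' \to Z$ which induces the inclusion $W \to V(Z)$. Its cone is the required $Z'$.

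Now suppose that $f : Z \to S$ has $V(f) \neq 0$, and let $W$ again be the image of $V(f)$. Then $f$ factors through the fiber $S_{1}$ of $S \to (V(S)/W) \otimes I$, for which $V(S_{1}) = W$ and $S_{1}^{\sharp} = S^{\sharp} \in \widehat{N}$. The maps $W^{j} \otimes K \to \Phi(H^{j}(S^{\sharp}))$ are injective. Choose a direct summand $N'$ of $S^{\sharp}$ such that the spaces $\Phi(H^{j}N')$ are complements of their images. The cone $S'$ of $N' \to S_{1}$ is negligible, and $Z \to S_{1} \to S'$ induces a surjection $V(Z) \to W$. Its fiber is the required $Z'$.
\end{proof}

The next result is the key to all the properties of $\Q$.

\begin{proposition}\label{proposition.morphisms}
Let $Z, Z' \in \E$ be reduced.
\begin{enumerate}
\item[(a)] The map $\Hom_{\E}(Z,Z') \to \Hom_{\Q}(Z,Z')$ is injective.
\item[(b)] Every morphism $Z \to Z'$ in $\Q$ is the sum of a morphism from $\E$ and a composite
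\[ Z \xrightarrow{\ v\ } S^{\sharp} \xrightarrow{\ r\ } V(S) \otimes P \xrightarrow{\ \sigma^{-1}\ } N_{S} \xrightarrow{\ u\ } Z', \]
where $S$ is negligible, $\sigma$ is as in Lemma \ref{lemma.negligible}(a), and $u,r,v$ are morphisms in $\E$. In particular, it has the form $g + uqv$, with $g,u,v$ in $\E$ and $q$ a morphism in $\Q$ between objects of $\widehat{N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be negligible, and choose $r$ with $\varepsilon r = \iota : S^{\sharp} \to S$. Since $Z$ is reduced, each morphism $Z \to S$ has the form $\varepsilon r v$. Since $Z'$ is reduced, each morphism $S \to Z'[j]$ is zero after composing with $\varepsilon$. Thus, a morphism $Z \to Z'$ that factors through $S$ is zero, which proves (a).

For (b), write the morphism as $s^{-1}a$, with $a : Z \to Z''$ and a triangle
\[ Z' \xrightarrow{\ s\ } Z'' \xrightarrow{\ \pi\ } S \xrightarrow{\ \delta\ } Z'[1] \]
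in which $S$ is negligible. As $\delta \varepsilon = 0$, there is $\varepsilon'$ with $\pi \varepsilon' = \varepsilon$. Then $\pi \varepsilon' \sigma = 0$, so $\varepsilon' \sigma = su$ for some $u$. Write $\pi a = \varepsilon r v$. Then $a - \varepsilon' r v = sg$ for some $g$, and therefore $s^{-1}a = g + u \sigma^{-1} r v$.
\end{proof}

\subsection{The quotient is admissible}

We begin with the t-structure.

\begin{proposition}\label{proposition.tstructure}
There is a bounded t-structure on $\Q$ such that $\D \to \Q$ is t-exact.
\end{proposition}

\begin{proof}
Let $\Q^{\leq 0}$ be the closure of the image of $\E^{\leq 0}$ under isomorphisms and extensions, and let $\Q^{\geq 1}$ be its right orthogonal.

We claim that every reduced $Z \in \E^{\geq 1}$ lies in $\Q^{\geq 1}$. Consider a morphism $s^{-1}a : U \to Z$ with $U \in \E^{\leq 0}$, where $s : Z \to Z''$ has a negligible cone $S$. The morphism $S \to Z[1]$ is killed by $V$, so it induces zero on each good triple $\Gamma(S[j])$. Hence $\Gamma(Z''[j]) \simeq \Gamma(S[j])$ for $j \leq 0$, and $\tau^{\leq 0}Z''$ is negligible. As $a$ factors through $\tau^{\leq 0}Z''$, it is zero in $\Q$. This proves the claim.

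Next, we show that each $Z$ lies in $\Q^{\leq 0} \ast \Q^{\geq 1}$, by induction on $\dim V(Z)$. The object $\tau^{\geq 1}Z$ lies there, by the claim if it is reduced, and by Lemma \ref{lemma.reduce} and the induction hypothesis otherwise. So $Z \in \Q^{\leq 0} \ast \Q^{\leq 0} \ast \Q^{\geq 1} = \Q^{\leq 0} \ast \Q^{\geq 1}$. We thus have a t-structure. By the claim, a reduced object concentrated in degrees from $a$ to $b$ in $\E$ has the same property in $\Q$, which gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lemma.residue}
The functor $\Phi$ extends to the subcategory of $\Q$ on the objects of $\HH$, and the extended functor reflects isomorphisms.
\end{lemma}

\begin{proof}
For $Z \in \E$, let $\Theta(Z)$ be the cokernel of the complex attached to $\Gamma(Z)$. This is a functor on $\E$ that extends $\Phi$. Let $A' \in \HH$, and let $s : A' \to Z$ have a negligible cone $S$. As $V(A')=0$, the connecting morphisms vanish. So $\Gamma(Z[j])$ is good for $j \neq 0$, and there is an exact sequence $0 \to \Gamma(A') \to \Gamma(Z) \to \Gamma(S) \to 0$. By Lemma \ref{lemma.good}, the map $\Theta(s)$ is bijective and $V^{0}(Z) \otimes K \to \Phi(H^{0}(Z^{\sharp}))$ is injective. It follows that $\Theta$ also inverts every morphism $Z \to Z'$ with a negligible cone. By the calculus of fractions, the formula $\Phi(s^{-1}a) = \Theta(s)^{-1}\Theta(a)$ therefore defines a functor.

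Suppose that $a : A \to Z$ has $\Theta(a)$ bijective, where $A \in \HH$. Then the map
\[ \Phi(A) \oplus (V^{0}(Z) \otimes K) \longrightarrow \Phi(H^{0}(Z^{\sharp})) \]
is bijective. So $A \to H^{0}(Z^{\sharp})$ is a split monomorphism, and $\Gamma(a)$ is a monomorphism with a good cokernel. Hence the cone of $a$ is negligible.
\end{proof}

\begin{proposition}\label{proposition.KS}
If $Z \in \E$ is reduced and indecomposable, then $\End_{\Q}(Z)$ is local with residue field $k$.
\end{proposition}

\begin{proof}
If $Z \in \widehat{N}$, then this follows from Lemma \ref{lemma.residue}, so assume that $Z \notin \widehat{N}$. Let $J$ be the set of composites
\[ Z \xrightarrow{\ v\ } N' \xrightarrow{\ q\ } N'' \xrightarrow{\ u\ } Z \]
with $N',N'' \in \widehat{N}$, with $u,v$ in $\E$ and with $q$ in $\Q$. By Proposition \ref{proposition.morphisms}, we have $\End_{\Q}(Z) = \End_{\E}(Z) + J \neq 0$, and $J$ is an ideal.

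Since $Z$ has no nonzero summand in $\widehat{N}$, the morphism $vu$ is radical in $\E$. Decompose $N'$ and $N''$ according to cohomological degree. By Proposition \ref{proposition.tstructure}, the morphisms between them in $\Q$ are triangular matrices, and $\Phi$ kills the diagonal entries of $vu$. So it kills those of $qvu$, and $1 - qvu$ is invertible, by Lemma \ref{lemma.residue}. Then $1 - uqv$ is invertible as well. Thus, $J$ lies in the radical, and $\End_{\Q}(Z)/J$ is a nonzero quotient of $\End_{\E}(Z)$. The latter is local with residue field $k$, by Proposition \ref{proposition.onepoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem.identify}]
We have seen that $A_{1} \simeq A_{2}$ in $\Q$. By Propositions \ref{proposition.morphisms}, \ref{proposition.tstructure} and \ref{proposition.KS}, the functor $\D \to \Q$ is faithful and t-exact, and it preserves indecomposability. Lemma \ref{lemma.reduce} and Proposition \ref{proposition.KS} give (P1).

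For (P3) and (P4), it is enough to consider reduced objects. Since $\widehat{N} \subseteq \widehat{T}$, the axiom (P4) passes from $\E$ to $\Q$, by Proposition \ref{proposition.morphisms}(b). Let $g + uqv$ be a morphism $T[j] \to Z$ with $j \geq m$. The components of $qv$ with targets in $\add N[i]$ vanish for $i<j$. So the morphism factors through a morphism in $\E$ from $\add\{T[i] \mid i \geq m\}$ to $Z$. Hence the right approximations of $Z$ in $\E$ remain such in $\Q$, and dually for left approximations.

Finally, we prove (P2). For $U,U' \in \add(T \oplus P)$, say that a morphism $U[i] \to U'[j]$ has degree $j-i$. By (P2) for $\D$ and by \eqref{equation.P}, a morphism in $\E$ from $\widehat{T}$ to $\widehat{T \oplus P}$ only has components of degree $0$ or of degree at least $n$. Take a morphism $g + u\sigma^{-1}rv : T \to T[j]$ as in Proposition \ref{proposition.morphisms}(b). The previous remark applies to $g$, $u$, $r$, $v$ and $\sigma$. Write $\sigma = \sigma_{0} + \sigma_{+}$, where $\sigma_{0}$ is the part of degree $0$. By Lemma \ref{lemma.negligible}(b), $\sigma_{0}$ is invertible in $\Q$, and $\sigma^{-1}$ is the finite sum $\sum_{i \geq 0} (-\sigma_{0}^{-1}\sigma_{+})^{i}\sigma_{0}^{-1}$. So $\sigma^{-1}$ also has components only of degree $0$ or at least $n$. This property is preserved by sums and composites. Therefore, the morphism is zero when $0<j<n$.
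\end{proof}

\section{Adjoining coresolutions}\label{section.5}

In this section, we give a prescribed object a coresolution with $n$ terms, while keeping the sum of all the terms rigid. The last term is the delicate one, since it is determined by the others. We control it with the following standard observation.

\begin{lemma}\label{lemma.tower}
Let $G_{j} \to Y_{j} \to G_{j+1} \to G_{j}[1]$ be triangles for $0 \leq j \leq n-2$, and let $Z$ be an object. Suppose that, for each such $j$, every morphism $G_{j} \to Z$ factors through $G_{j} \to Y_{j}$, and $\Hom(Y_{j},Z[l])=0$ for $0<l<n$. Then $\Hom(G_{n-1},Z[l])=0$ for $0<l<n$.
\end{lemma}

\begin{proof}
By induction on $j$, the long exact sequences give $\Hom(G_{j},Z[l])=0$ for $1 \leq l \leq j$.
\end{proof}

\begin{theorem}\label{theorem.resolve}
Let $(\D,T)$ be an admissible pair, and let $M$ be an object of the heart of $\D$. There is an extension $(\D,T) \to (\D',T')$ such that $M \in (\add T')^{[0,n-1]}$.
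\end{theorem}

\begin{proof}
For $n=1$, take $T' = T \oplus M$ and use Lemma \ref{lemma.enlarge}. Assume that $n \geq 2$, and let $\CC = \add T$. We divide the proof into three steps.

\smallskip
\textit{Step 1: removing the morphisms to $T$.} Every $Z \in \D^{\leq 0}$ has a left $\CC$-approximation, by (P3) with $m=0$, because $\Hom(Z,T[j])=0$ for $j<0$. Starting from $G_{0}=M$, form triangles $G_{j} \to C_{j} \to G_{j+1} \to G_{j}[1]$ whose first morphisms are left $\CC$-approximations. Then $G_{j}$ is concentrated in degrees from $-j$ to $0$. Set $F_{0} = G_{n-1}[1-n]$. It is concentrated in degrees from $0$ to $n-1$, and the triangles and Lemma \ref{lemma.tower} give
\begin{equation}\label{equation.F}
M \in F_{0} \ast \CC^{[0,n-2]} \qquad \text{and} \qquad \Hom(F_{0}, \CC^{[0,n-2]})=0.
\end{equation}

\smallskip
\textit{Step 2: the construction.} We construct one-point extensions $\D = \D_{0} \subseteq \cdots \subseteq \D_{n-1}$, with adjoined objects $P_{j} \in \D_{j}$ for $j \geq 1$, and objects $F_{j} \in \D_{j}$ such that:
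\begin{enumerate}
\item[(a)] $F_{j}$ is concentrated in degrees from $0$ to $n-1-j$.
\item[(b)] $\Hom(T,F_{j}[l])=0$ for $n-j \leq l \leq n-1$.
\item[(c)] $\Hom(F_{j},\CC^{[0,n-2-j]})=0$.
\item[(d)] $T \oplus P_{1} \oplus \cdots \oplus P_{j}$ is a rigid object of the heart, and $\Hom(P_{i},P_{i'}[l]) = 0 = \Hom(P_{i},F_{j}[l])$ for all $i,i' \leq j$ and $l>0$.
\end{enumerate}
These conditions hold for $j=0$. Suppose that they hold for some $j \leq n-2$. The pair $(\D_{j},T)$ is admissible, by Proposition \ref{proposition.onepoint}.

Let $Z \in \D_{j}^{\geq 0}$ and $0<l<n$. In a right $\add\{T[i] \mid i \geq -l\}$-approximation of $Z$, the summands with $i>0$ map to zero, and those with $-l<i \leq 0$ receive no nonzero morphisms from $T[-l]$. So $Z$ has a right $\CC[-l]$-approximation. Its cone $Z'$ lies in $Z \ast \CC[1-l] \subseteq \D_{j}^{\geq 0}$. If $\Hom(T,Z[i])=0$ for $l<i<n$, then $\Hom(T,Z'[i])=0$ for $l \leq i<n$, since $T$ is rigid. In view of (b), we can apply this to $F_{j}$ with $l = n-1-j, \ldots, 1$ in turn. We obtain a triangle
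\[ F_{j} \longrightarrow N_{j} \longrightarrow E_{j} \longrightarrow F_{j}[1] \]
with $E_{j} \in \CC^{[0,n-2-j]}$, with $N_{j} \in \D_{j}^{\geq 0}$ and with $\Hom(T,N_{j}[l])=0$ for $0<l<n$. As $\Hom(P_{i},\D)=0$, we also have $\Hom(P_{i},N_{j}[l])=0$ for $i \leq j$ and $l>0$.

Let $\D_{j+1} = \D_{j}[N_{j}]$. The adjoined object $P_{j+1}$ lies in the heart, and by \eqref{equation.P}, the parts of (d) for $j+1$ that do not involve $F_{j+1}$ hold.

For $i \leq j+1$, no nonzero morphism $F_{j} \to P_{i}$ factors through $\widehat{T}$. Indeed, $\Hom(T[m],P_{i})=0$ for $m>0$ and for $-n<m<0$, while $\Hom(F_{j},T[m])=0$ for $m=0$ and for $m \leq -n$, by (c) and (a). Hence $\Hom(F_{j},P_{i})$ is finite dimensional, by (P4). We can therefore define $F_{j+1}$ by a triangle
\begin{equation}\label{equation.triangle}
F_{j} \longrightarrow Y_{j} \longrightarrow F_{j+1} \longrightarrow F_{j}[1]
\end{equation}
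whose first morphism is a left $\add(P_{1} \oplus \cdots \oplus P_{j+1})$-approximation. The composite $F_{j} \to N_{j} \to P_{j+1}$ factors through it. By \eqref{equation.P}, this has the following consequence:
\begin{enumerate}
\item[($\ast$)] If $Z \in \D_{j}$ and $Z \to F_{j+1}$ is a morphism, then $Z \to F_{j+1} \to F_{j}[1] \to N_{j}[1]$ is zero, so that $Z \to F_{j}[1]$ factors through $E_{j}$. Thus, if $\Hom(Z,E_{j})=0$, then the morphism lifts to $Y_{j}$.
\end{enumerate}

Let us verify the conditions for $j+1$. The cones of $F_{j} \to N_{j}$ and $N_{j} \to P_{j+1}$ lie in $\D_{j+1}^{\geq 0}$, so $H^{0}F_{j} \to P_{j+1}$ is a monomorphism. Then so is $H^{0}F_{j} \to Y_{j}$, and (a) follows. For $n-1-j \leq l \leq n-2$, the group $\Hom(T,F_{j+1}[l])$ lies between $\Hom(T,Y_{j}[l])=0$ and $\Hom(T,F_{j}[l+1])=0$. For $l=n-1$, we apply ($\ast$) to $Z = T[1-n]$, which has no nonzero morphisms to $E_{j}$ or to $Y_{j}$, by rigidity. This proves (b). Condition (c) and the rest of (d) follow from \eqref{equation.triangle}, as $\Hom(Y_{j},\D)=0$ and $\Hom(P_{j+1},\D_{j})=0$.

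\smallskip
\textit{Step 3: rigidity.} Let $\D' = \D_{n-1}$ and $T' = T \oplus P_{1} \oplus \cdots \oplus P_{n-1} \oplus F_{n-1}$. By (a), (b) and (d), the object $T'$ lies in the heart, and
\[ \Hom(T \oplus P_{1} \oplus \cdots \oplus P_{n-1}, T'[l])=0 \quad \text{for } 0<l<n. \]
We claim that, for $i \leq n-2$, every morphism $F_{i} \to T'$ factors through $F_{i} \to Y_{i}$.

By (c), we have $\Hom(F_{i},T)=0$, and $\Hom(F_{i},E_{j})=0$ for $i \leq j \leq n-2$. So ($\ast$) shows that every morphism $F_{i} \to F_{j+1}$ lifts to $Y_{j}$. We prove the claim for a morphism $F_{i} \to P_{m}$ by induction on $m$. For $m \leq i+1$, it holds by the choice of $Y_{i}$. If $m = j+2$ with $j \geq i$, then the morphism lifts to $N_{j+1}$ by \eqref{equation.P}, then to $F_{j+1}$ because $\Hom(F_{i},E_{j+1})=0$, and then to $Y_{j} \in \add(P_{1} \oplus \cdots \oplus P_{m-1})$. The induction hypothesis now applies. Finally, a morphism $F_{i} \to F_{n-1}$ lifts to $Y_{n-2}$, and the claim follows.

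By Lemma \ref{lemma.tower}, we get $\Hom(F_{n-1},T'[l])=0$ for $0<l<n$. Thus, $T'$ is rigid, and $(\D',T')$ is admissible, by Proposition \ref{proposition.onepoint} and Lemma \ref{lemma.enlarge}. The triangles \eqref{equation.triangle} give $F_{0} \in (\add T')^{[0,n-1]}$. By \eqref{equation.F} and \eqref{equation.order}, the same holds for $M$.
\end{proof}

By duality, there is also an extension $(\D,T) \to (\D',T')$ with $M \in (\add T')^{[1-n,0]}$.

\section{Categories with one indecomposable object}\label{section.6}

We now put Theorems \ref{theorem.identify} and \ref{theorem.resolve} together. The hypotheses on $\A$ in the next result are satisfied by $\mod A$, for every finite dimensional $k$-algebra $A$, and by the category of coherent sheaves on a projective $k$-scheme.

\begin{theorem}\label{theorem.main}
Let $n$ be a positive integer, and let $k$ be a countable algebraically closed field. Let $\A$ be a countable $k$-linear abelian category in which all the spaces $\Ext^{j}(M,M')$, for $j \geq 0$, are finite dimensional. Let $T \in \A$ be a nonzero object with $\Ext^{j}(T,T)=0$ for $0<j<n$. Then there are a countable Krull--Schmidt abelian category $\B$, an object $X \in \B$ and a faithful exact functor $\A \to \B$ such that:
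\begin{enumerate}
\item[(a)] The algebra $\Lambda = \End(X)$ is local with residue field $k$.
\item[(b)] The object $X$ is $n$-cluster tilting. Hence $\proj \Lambda$ is $n$-abelian.
\item[(c)] The functor preserves indecomposability, and it sends each indecomposable summand of $T$ to an object isomorphic to $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bounded derived category of $\A$ has finite dimensional morphism spaces and a bounded t-structure, so it forms an admissible pair with $T$. By applying Theorem \ref{theorem.identify} finitely many times, we obtain an extension $(\D_{0},X)$ with $X$ indecomposable.

We construct extensions $(\D_{0},X) \to (\D_{1},X) \to \cdots$ as follows. Given $(\D_{m},X)$ and an object $M_{m}$ of its heart, apply Theorem \ref{theorem.resolve} and its dual to $M_{m}$, and then use Theorem \ref{theorem.identify} to identify all the indecomposable summands of the resulting rigid object with $X$. This gives $(\D_{m+1},X)$, in which $M_{m}$ belongs to both $(\add X)^{[0,n-1]}$ and $(\add X)^{[1-n,0]}$. Each heart is countable. So, by a diagonal enumeration, we can arrange that every object of every heart becomes isomorphic to some $M_{m}$.

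Let $\D_{\infty}$ be the direct limit of this sequence. It is a triangulated category with a bounded t-structure, and we let $\B$ be its heart. The functor $\A \to \B$ is faithful and exact. An indecomposable object of $\D_{m}$ stays indecomposable at each later stage, so its endomorphism algebra in $\D_{\infty}$ is an increasing union of local algebras with residue field $k$. Such a union is again local with residue field $k$. This shows that $\B$ is Krull--Schmidt, and it proves (a) and (c).

Let $\CC = \add X$. The object $X$ is rigid in $\D_{\infty}$, and $\B \subseteq \CC^{[0,n-1]} \cap \CC^{[1-n,0]}$. Thus, each $M \in \B$ fits into triangles
\[ M \longrightarrow C^{+} \longrightarrow M^{+} \longrightarrow M[1] \qquad \text{and} \qquad M^{-} \longrightarrow C^{-} \longrightarrow M \longrightarrow M^{-}[1] \]
with $C^{\pm} \in \CC$, with $M^{+} \in \CC^{[0,n-2]}$ and with $M^{-} \in \CC^{[2-n,0]}$. Taking cohomology shows that $M^{\pm} \in \B$, so these triangles are short exact sequences in $\B$. By rigidity, $\Hom(M^{+},X[1]) = 0 = \Hom(X,M^{-}[1])$. Hence $M \to C^{+}$ is a monic left $\CC$-approximation, and $C^{-} \to M$ is an epic right $\CC$-approximation. If $\Hom(X,M[j])=0$ for $0<j<n$, then $\Hom(M^{+},M[1])=0$, so that $M \in \CC$. Dually, $M \in \CC$ if $\Hom(M,X[j])=0$ for $0<j<n$.

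To finish the proof of (b), we check that the natural maps $\Ext^{j}_{\B}(M',M) \to \Hom(M',M[j])$ are bijective for $0<j<n$. By \cite[Remarque 3.1.17]{BBD} and induction on $j$, it suffices to show that each morphism $M' \to M[j]$ with $0<j<n$ vanishes after precomposing with some epimorphism in $\B$. This is clear for $j=1$. For $j \geq 2$, we may assume that $M' \in \CC$. Then $\Hom(M',C^{+}[j])=0$, so the morphism factors through $M^{+}[j-1]$, and we conclude by induction.
\end{proof}

Our first consequence solves the problem raised in \cite[Section 8]{Gulisz}, for all $n$.

\begin{corollary}\label{corollary.local}
Let $A$ be a finite dimensional local $k$-algebra with $A \neq k$. For every positive integer $n$, there is a countable local $k$-algebra $\Lambda \supseteq A$ such that:
\begin{enumerate}
\item[(a)] The category $\proj \Lambda$ is $n$-abelian, and it has no nonzero projective or injective objects.
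\item[(b)] The ring $\Lambda$ is coherent of weak dimension $n+1$, and $\domdim (\mod \Lambda) = \domdim (\mod \Lambda^{\op}) = 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem.main} to $\A = \mod A$ and $T=A$. By faithfulness, $A$ embeds into $\Lambda$. So the local ring $\Lambda$ is not a division ring, and hence it is not von Neumann regular. Every object of $\proj \Lambda$ is a finite direct sum of copies of $\Lambda$. If a nonzero object were projective or injective in this category, then all objects would be, and all $n$-exact sequences would split. By \cite[Proposition C.4]{Gulisz}, the ring $\Lambda$ would be von Neumann regular. This proves (a).

By \cite[Theorem 8.5 and Corollary 4.6]{Gulisz}, a ring that is not von Neumann regular and has an $n$-abelian category $\proj \Lambda$ is coherent of weak dimension $n+1$. By \cite[Proposition 8.8]{Gulisz}, its two dominant dimensions are positive only when $\proj \Lambda$ has enough injectives and enough projectives, respectively. So (b) follows from (a).
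\end{proof}

The ring theoretic content of Corollary \ref{corollary.local} has no commutative counterpart, since a commutative coherent local ring of finite weak dimension is a domain, see \cite[Section 4.2]{Glaz}.

Next, we record the case $n=1$, in which $\B = \add X$.

\begin{corollary}
For every finite dimensional $k$-algebra $A$ that is not semisimple, there is a faithful exact functor from $\mod A$ to a Krull--Schmidt abelian category with exactly one indecomposable object $X$ and no simple objects. It sends every indecomposable module to an object isomorphic to $X$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem.main} with $n=1$ and $T=A$. An indecomposable module that is not simple has a proper nonzero submodule, which gives a proper nonzero subobject of $X$.
\end{proof}

The categories in the classical higher Auslander correspondence also map to our examples.

\begin{corollary}
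Let $T \neq 0$ be an $n$-cluster tilting module over a finite dimensional $k$-algebra. There are a local ring $\Lambda$ such that $\proj \Lambda$ is $n$-abelian, and a faithful functor $\add T \to \proj \Lambda$ that preserves $n$-exact sequences and indecomposability.
\end{corollary}

\begin{proof}
The $n$-exact sequences of an $n$-cluster tilting subcategory are the exact sequences $0 \to Z_{n+1} \to \cdots \to Z_{0} \to 0$ of the ambient abelian category with terms in the subcategory. So the functor of Theorem \ref{theorem.main} has the required properties.
\end{proof}

We close by showing that the classical picture returns under chain conditions. In particular, the rings of Corollary \ref{corollary.local} are not noetherian on both sides.

\begin{proposition}\label{proposition.noetherian}
Let $\Lambda$ be a right and left noetherian ring such that $\proj \Lambda$ is $n$-abelian. Then $\Lambda$ is right and left artinian, and $\proj \Lambda$ has enough projectives and enough injectives.
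\end{proposition}

\begin{proof}
As recalled in Section \ref{section.2}, we have $\Lambda \simeq \End(X)$ for an $n$-cluster tilting object $X$ of an abelian category $\B$. Since $\add X$ generates and cogenerates $\B$, a subobject $U$ of $X$ is determined by the right ideal $\Hom(X,U)$, and also by the left ideal $\Hom(X/U,X)$. So $X$ satisfies both chain conditions, and every object of $\B$ has finite length. The endomorphism ring of an object of finite length is semiprimary. Hence $\Lambda$, being also noetherian, is artinian.

Let $S \in \B$ be simple. The $\Lambda$-module $\Hom(X,S)$ has a nonzero socle. So there are an indecomposable $X_{0} \in \add X$ and a nonzero morphism $X_{0} \to S$ that kills all radical morphisms from $\add X$ to $X_{0}$. An epimorphism from $\add X$ onto $X_{0}$ is therefore not radical, and it splits. As $\add X$ generates $\B$, the object $X_{0}$ is projective in $\B$. By induction on the length, every object of $\B$ is a quotient of a projective object in $\add X$. The epimorphisms of $\add X$ are epimorphisms in $\B$, as $\add X$ cogenerates $\B$. Thus, $\add X$ has enough projectives, and dually it has enough injectives.
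\end{proof}

Our construction is an infinite process, and it gives no explicit presentation of $\Lambda$. The countability of $k$ lets us finish it in a single sequence of steps, which matters because (P3) need not pass to direct limits. We do not know whether Theorem \ref{theorem.main} holds over every field.

\end{document}
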